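\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cL{\mathcal L}\def\cN{\mathcal N}
\def\cX{\mathcal X}\def\cY{\mathcal Y}
\def\K{\mathbb K}\def\F{\mathbb F}\def\Z{\mathbb Z}\def\R{\mathbb R}\def\Q{\mathbb Q}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\begin{document}
\title[Tame automorphism groups of zero $p$-rank curves]
{Tame automorphism groups of algebraic curves with $p$-rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H37, 14H30}

\begin{abstract}
An automorphism group of a curve of $p$-rank zero is severely restricted
when $p$ divides its order. We show that the situation is very different
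for order prime to $p$. For every $n$ and almost every prime $\ell$, each
abelian group of order $\ell^n$ acts freely on a curve of $p$-rank zero.
If moreover $\ell^n\nmid p^{\ell-1}-1$, so does every group of order
$\ell^n$. For an arbitrary prime $\ell\ne p$, all $\ell$-groups having a
central series with $n$ cyclic factors act freely on curves of bounded
$p$-rank. The non-abelian cases rest on a $\Z_\ell^r$-extension of the
rational function field along which the $p$-rank of every tame covering
stays bounded.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $p$ is a prime, $\K=\bar\F_p$, and a curve is an irreducible,
non-singular, projective curve over $\K$. The $p$-rank of a curve $\cX$ is
denoted by $\gamma(\cX)$. A subgroup of $\Aut(\cX)$ acts \emph{freely} if
none of its non-trivial elements has a fixed point.

Every finite group acts faithfully on some curve. Giulietti and
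Korchm\'aros \cite{GK} asked which groups remain when an invariant of the
curve is prescribed, and they studied the case $\gamma(\cX)=0$. There, an
automorphism of order $p$ has a single fixed point, so distinct Sylow
$p$-subgroups meet trivially. This leads to strong structure theorems, see
\cite{GK} for $p=2$, and also Guralnick, Malmskog and Pries \cite{GMP} and
Tafazolian \cite{Taf}. For instance, a nilpotent group of order divisible
by $p$ must fix a point, and hence is the product of a $p$-group and a
cyclic group.

This method gives no information on groups of order prime to $p$. The
standard curves of $p$-rank zero with large groups are:
\begin{enumerate}
\item[\rm(I)] the Artin--Schreier curves $Y^p-Y=X^m$;
\item[\rm(II)] the line and the Hermitian, Suzuki and Ree curves;
\item[\rm(III)] the cyclic coverings of the Hermitian curve found in
\cite{GK2}.
\end{enumerate}
On these curves, a group of order prime to $p$ has an abelian subgroup of
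bounded rank and bounded index. A count of parameters suggests that larger
rank is hard to reach. Coverings of the line with group $(\Z/\ell)^n$ and
$s$ branch points depend on $s-3$ parameters, while all their
$(\ell^n-1)/(\ell-1)$ cyclic subcoverings would have to be of $p$-rank zero.

We prove that such curves nevertheless exist. For $m$ prime to $p$, let
$o(m)$ be the multiplicative order of $p$ modulo $m$.

\begin{theorem}\label{main}
Let $\cY$ be a curve, $n\ge1$ and $0<\delta<1$. There is a constant
$\ell_0>p$ with the following property. Let $G$ be a nilpotent group of order
$\ell_1\cdots\ell_n$, where the $\ell_i$ are primes, not necessarily
distinct, such that $\ell_i>\ell_0$ and $o(\ell_i)\ge\ell_i^\delta$. Assume
that one of the following holds:
\begin{enumerate}
\item[\rm(a)] $G$ is abelian;
\item[\rm(b)] $p^{\ell_i-1}\not\equiv1\pmod{\ell_i^n}$ for every $i$.
\end{enumerate}
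Then there is a tame covering $\cX\to\cY$ of genus at least $2$, with
$\gamma(\cX)=\gamma(\cY)$, on which $G$ acts freely over $\cY$. In
particular, when $\cY$ is the line, $G$ acts freely on a curve of $p$-rank
zero.
\end{theorem}

The primes $\ell\le x$ with $o(\ell)<\ell^\delta$ divide
$\prod_{d\le x^\delta}(p^d-1)$, so there are only $O(x^{2\delta})$ of them.
Thus, for small $\delta$, case (a) covers almost all primes. With no
hypothesis on the primes we obtain bounded $p$-rank. For a set $\Pi$ of
primes, a $\Pi$-number has all its prime factors in $\Pi$, and a $\Pi$-group
is a finite group whose order is a $\Pi$-number.

\begin{theorem}\label{bounded}
Let $\Pi$ be a finite non-empty set of primes other than $p$, and let
$n\ge1$. There is a constant $\gamma_0$ such that every $\Pi$-group having a
central series with $n$ cyclic factors acts freely on a curve of genus at
least $2$ and $p$-rank at most $\gamma_0$.
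\end{theorem}

This applies, for example, to the unitriangular groups of a given size over
$\Z/\ell^k$, with $\gamma_0$ independent of $k$. Theorems \ref{main}(b) and
\ref{bounded} come from the towers in the next theorem. It recalls
Washington's theorem \cite{Wa} on class numbers in cyclotomic
$\Z_\ell$-extensions, but one tower serves for all tame extensions, abelian
or not. Put $\Z_\Pi=\prod_{\ell\in\Pi}\Z_\ell$.

\begin{theorem}\label{tower}
For $\Pi$ as above and $r\ge1$, there is a Galois extension $E/\K(t)$ with
group $\Z_\Pi^r$ such that, for every finite tame extension $F/\K(t)$, the
finite subextensions of $FE/F$ have bounded $p$-rank.
\end{theorem}

Section \ref{examples} contains two further consequences, both
unconditional. Jordan's theorem fails for groups of order prime to $p$
acting on curves of $p$-rank zero. Also, if $H$ acts on such a curve, then
$H\times\Z/\ell$ acts on another one for almost all primes $\ell$.

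The problem of \cite{GK} is not solved in full here. We do not know whether
$(\Z/2)^n$ acts on a curve of $p$-rank zero for odd $p$ and large $n$.
Condition (b) is needed only for $n\ge3$, where it is expected to exclude
finitely many primes, but we do not prove that infinitely many primes satisfy
it. Our $\ell_0$ is not effective, and $G$ may be a proper subgroup of
$\Aut(\cX)$.

The closest earlier work concerns cyclic coverings. Bouw \cite{Bouw} bounded
their $p$-rank by the least dimension of an eigenspace of differentials along
each Frobenius orbit of characters; see also Ozman, Pries and Weir
\cite{OPW}. Giulietti, Korchm\'aros and Timpanella \cite{GKT} give tame
coverings that enlarge the group and preserve the $p$-rank. In the opposite
direction, Raynaud \cite{Ray} and Tamagawa \cite{Tam} produce abelian
coverings of large $p$-rank.

We keep Bouw's observation that one vanishing step on a Frobenius orbit is
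enough. Kummer characters are points of a real torus, and their orbits
equidistribute on cosets of subtori. The main step, Proposition \ref{key},
is that every coset of small codimension contains an open set on which a
power of the Cartier operator vanishes. It uses Hermite--Pad\'e
approximation, in the spirit of Mahler \cite{Ma}. Non-abelian groups are
reached by twisting solutions of central embedding problems, as in the
method of Scholz and Reichardt \cite[Chapter 2]{SeT}.

For the general theory of automorphisms of curves, see \cite{HKT}.

\section{Background}
Let $\cL$ be the projective line, with function field $\K(t)$. A
\emph{covering} is a curve $\cX$ with a finite separable morphism
$\pi:\cX\to\cL$. If $\cX'\to\cX$ is tame and $P'$ lies over $P$, then
\begin{equation}\label{tame}
\ord_{P'}\omega+1=e(P'|P)\,(\ord_P\omega+1)
\end{equation}
for every non-zero differential $\omega$ on $\cX$. So $\omega$ is regular at
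$P'$ if and only if it is regular at $P$.

The Cartier operator $\cC$ is additive, commutes with separable pull-back,
and satisfies
\[
\cC(f^p\omega)=f\,\cC\omega,\quad (\Res_P\cC\omega)^p=\Res_P\omega,\quad
\ord_P\cC\omega\ge\lfloor\ord_P\omega/p\rfloor .
\]
On a curve of genus $g$, the image of the holomorphic differentials under
$\cC^g$ has dimension $\gamma(\cX)$, and $\cC$ is bijective on it. This
image is dual to the span of the Frobenius-fixed classes in
$H^1(\cX,\mathcal O)$, see \cite{Se58}.

Besides the Lang--Weil estimate \cite{LW} and Abhyankar's lemma, the
following results are used.

\emph{Tame functions}, see \cite{Fu} and \cite[Theorem 1.1]{SY}: every curve
admits a tame finite morphism to $\cL$.

\emph{Embedding problems}, see \cite[Proposition 1]{Se90}: the fundamental
group of an affine curve over $\K$ has cohomological dimension at most $1$.
Hence its homomorphisms to finite groups lift to finite central extensions.

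\emph{Bourgain's theorem}, see \cite{Bo}: for fixed $\delta>0$,
$|H|^{-1}\sum_{h\in H}e^{2\pi iah/m}$ tends to $0$ as $m\to\infty$,
uniformly in $a\in(\Z/m)^*$ and in subgroups $H\le(\Z/m)^*$ with
$|H|\ge m^\delta$.

\begin{lemma}\label{res}
Let $\cX$ be a covering of genus $g$, and let $\cX'$ be its maximal unramified
abelian covering of exponent $p$. There are functions
$\zeta_0=1,\zeta_1,\dots,\zeta_{\gamma(\cX)}$ on $\cX'$, with poles only over
$\infty$ and of order at most $2g$, with the following property. If a
differential $\omega$ on $\cX$ has poles of order at most $p^m$, and all
residues of all $\zeta_i\omega$ vanish, then $\cC^{m+g}\omega=0$.
\end{lemma}
\begin{proof}
Represent a basis of the Frobenius-fixed classes by repartitions $\xi_i$
with poles only over $\infty$, of order at most $2g$. By Hensel's lemma we
may add integral repartitions so that $\xi_i^p-\xi_i=f_i\in\K(\cX)$. Let
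$\zeta_i^p-\zeta_i=f_i$. Then $\zeta_i\in\K(\cX')$, and each component of
$\xi_i$ is the expansion of $\zeta_i$ at a point of $\cX'$. So the residue
pairing $\langle\xi_i,\omega\rangle$ vanishes. By the residue theorem,
$\langle\xi_i,\cC\eta\rangle^p=\langle\xi_i^p,\eta\rangle
=\langle\xi_i,\eta\rangle$ for all $\eta$. Now $\cC^m\omega$ has at most
simple poles and no residues, so it is holomorphic. As $\cC^{m+g}\omega$ is
orthogonal to all $\xi_i$, it is zero.
\end{proof}

For a divisor $y=\sum y(a)\,a$ on $\cL$ with real coefficients, put
\[
\Omega_\cX(y)=\{\omega\mid \ord_P\omega+1>e(P|\pi P)\,y(\pi P)
\mbox{ for all }P\in\cX\}.
\]
This space decreases as $y$ increases. Also,
$\cC\,\Omega_\cX(py)\subseteq\Omega_\cX(y)$, and
$\Omega_\cX(y+\dv f)=f\,\Omega_\cX(y)$ for $f\in\K(t)^*$.

For a finite set $S\subset\cL$, let $T(S)$ be the torus of real divisors of
degree zero supported on $S$, modulo the integral ones. If $S\subseteq S'$,
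then $T(S)\subseteq T(S')$. A \emph{subtorus} is a closed connected subgroup.
The class $x$ of $y$ is \emph{null on $\cX$} if
\[
\cC^m\Omega_\cX(p^my)=0\quad\mbox{for some }m\ge0.
\]
This is independent of the representative $y$, and it then holds for all
larger $m$.

If $x$ has finite order prime to $p$, it is the class of $\dv(f)/n$ with
$p\nmid n$, and we call $\zeta=f^{1/n}$ a \emph{radical} of $x$. By Kummer
theory these points are identified with the characters of the absolute Galois
group of $\K(t)$ of order prime to $p$. For a finite group $\Delta$ of such
points, $\cX_\Delta$ denotes the curve obtained from $\cX$ by adjoining
their radicals.

\begin{lemma}\label{null}
\begin{enumerate}
\item[\rm(i)] If $px$ is null on $\cX$, so is $x$.
\item[\rm(ii)] Let $\cX'\to\cX$ be tame, and let $\K(\cX')$ contain a radical
of $x^0$. If $x$ is null on $\cX'$, then $x^0+x$ is null on $\cX$.
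\item[\rm(iii)] Let $x$ be null on $\cX$, with radical $\zeta$, and let
$\omega$ be a differential on $\cX$. If $\zeta^{-1}\omega$ is holomorphic on
a tame covering of $\cX$, it is killed by a power of $\cC$. Hence, if
$\Delta'\le\Delta$ and every point of $\Delta\setminus\Delta'$ is null on
$\cX$, then $\gamma(\cX_\Delta)=\gamma(\cX_{\Delta'})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the definition. In (ii), let $y$ represent $x$, let
$y^0=\dv(f)/n$ represent $x^0$, and let $\zeta^n=f$. By (\ref{tame}),
$\zeta^{-p^m}\Omega_\cX(p^m(y^0+y))\subseteq\Omega_{\cX'}(p^my)$, and
$\cC^m(\zeta^{-p^m}\eta)=\zeta^{-1}\cC^m\eta$. In (iii), let $\zeta^n=f$ and
$y=\dv(f)/n$. Take $m$ large with $p^m\equiv1\pmod n$, and write
$\zeta^{-1}\omega=\zeta^{-p^m}\eta$. By (\ref{tame}),
$\eta\in\Omega_\cX(p^my)$, so $\cC^m\eta=0$. The last assertion follows by
decomposing the holomorphic differentials of $\cX_\Delta$ into eigenspaces.
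\end{proof}

A set $\cN$ of positive integers prime to $p$ is \emph{admissible} if it is
closed under taking divisors and, for some $\delta>0$, all but finitely many
$m\in\cN$ satisfy $o(m)\ge m^\delta$. For a subtorus $B$ and a point $x$ of
order prime to $p$, let
\[
\Sigma(x,B)=\bigcup_{j\ge0}\,(p^jx+B).
\]

\begin{lemma}\label{limit}
Let $B_i$ be subtori of a torus $T$, and let $x_i\in T$ have orders in an
admissible set. After passing to a subsequence, there is a subtorus $B$ such
that $x_i+B_i\subseteq x_1+B$ for all $i$, and every non-empty open subset of
$\Sigma(x_1,B)$ meets $\Sigma(x_i,B_i)$ for all large $i$.
\end{lemma}
\begin{proof}
By a diagonal argument we may assume that each character $c$ of $T$ is of one
of three kinds: (1) $c(B_i)=0$ and $c(x_i)$ is constant, for large $i$;
(2) $c(B_i)\neq0$ for large $i$; (3) the order of $c(x_i)$ tends to infinity.
The characters of kind (1) form a subgroup $\Gamma$. If a non-zero multiple
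of $c$ is in $\Gamma$, then $c$ is not of kind (2) or (3). So $\Gamma$ is the
annihilator of a subtorus $B$. Since $\Gamma$ is finitely generated, the
first assertion holds after dropping finitely many terms.

Give $\Sigma(x_i,B_i)$ and $\Sigma(x_1,B)$ the probability measures $\mu_i$
and $\mu$ that average the Haar measures of their cosets. Their Fourier
coefficients agree on $\Gamma$. Outside $\Gamma$ those of $\mu$ vanish, and
those of $\mu_i$ tend to $0$, in case (3) by Bourgain's theorem. Thus
$\mu_i\to\mu$ weakly on $\Sigma(x_1,B)$, which gives the second assertion.
\end{proof}

\section{Differentials killed by a power of the Cartier operator}
A linear series on $\cL$ is \emph{$k$-separating} if every effective divisor
of degree at most $k$ imposes independent conditions on it. For a power $q$
of $p$, let $\varphi$ be the automorphism of $\K(t)$ that fixes $t$ and
raises constants to the $q$-th power.

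\begin{proposition}\label{pade}
Let $\kappa\ge1$ be an integer, let $M$ be an integer that is large in terms
of $p$ and $\kappa$, and put $N=M^5$. There is $m=m(p,\kappa,M)$ with the
following property. Assume that, for some $q$,
\begin{enumerate}
\item[\rm(i)] $\cX$ is a tame Galois covering of degree and genus at most
$\kappa$, and $\varphi$ extends to $\K(\cX)$;
\item[\rm(ii)] $D_0$ is an integral divisor supported on $\cL(\F_q)$, its
non-zero coefficients are at least $N/\kappa$, and
$N\le\deg D_0\le N+\kappa$;
\item[\rm(iii)] $D_1$ is an integral divisor supported on at most $\kappa$
points of $\cL(\F_{q^2})$ outside $D_0$, its non-zero coefficients have
absolute values in $[M^4/\kappa,\kappa M^4]$, and
$-\kappa M^3\le\deg D_1\le0$.
\end{enumerate}
Then there are an integer $j$ with $1\le j\le4\kappa+2$ and a $6$-separating
linear series $W$ of degree $N$, defined over $\F_q$, such that
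\[
\cC^m\Omega_\cX(A+jD_1-D_0)=0\quad\mbox{for all }A\in W.
\]
\end{proposition}
\begin{proof}
Implied constants depend only on $p$ and $\kappa$. Choose the coordinate over
$\F_q$ so that $\infty$ lies in the support of $D_0$. Take $f\in\F_q[t]$ with
zero divisor $D_0-D_0(\infty)\infty$, and $u\in\F_{q^2}(t)$ with divisor
$D_1-(\deg D_1)\infty$. Put $\bar u=\varphi(u)$. A non-zero polynomial $h$ of
degree at most $N$ defines $A=\dv h+N\infty$, and
\begin{equation}\label{shift}
\Omega_\cX(A+jD_1-D_0)=h\,u^jf^{-1}\,\Omega_\cX(-w\infty),
\end{equation}
where $w=\deg D_0-j\deg D_1-N$ is non-negative and $O(M^3)$.

Let $\cX'$ and $\zeta_i$ be as in Lemma \ref{res}. The covering $\cX'$ is
tame and Galois, its degree $d$ and genus are $O(1)$, and $\varphi$ extends
to it. Put $\cA=\Omega_{\cX'}(-cM^3\infty)$, with $c=O(1)$ so large that
$\cA$ contains $\zeta_i\Omega_\cX(-w\infty)$ for all $i$ and all
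$j\le4\kappa+2$. A non-zero element of $\cA$ has $O(M^3)$ zeros and poles,
counted with multiplicity. For each $b\in\cL$, fix a point $P_b\in\cX'$ over
$b$.

\emph{Choice of $j$.} Let $b\ne\infty$ be a pole of $u$ or of $\bar u$; there
are at most $2\kappa$ of them. Call $j$ bad at $b$ if some element of
$u^j\cA+\bar u^j\cA$ has a pole at $P_b$ of order between $1$ and $6d$. We
claim that at most one $j\le4\kappa+2$ prime to $p$ is bad at $b$.

By symmetry, let $\mu=-\ord_{P_b}u\ge M^4/\kappa$. Suppose that
$u^j\alpha+\bar u^j\beta$ has such a pole. Each summand is regular at $P_b$
or has a pole of order at least $M^4/\kappa-O(M^3)$, so $\alpha$ and $\beta$
are non-zero. The function $\psi_j=-\beta/\alpha$ has degree $O(M^3)$, and
$\epsilon_j=\psi_j(\bar u/u)^j$ satisfies
\[
\ord_{P_b}(\epsilon_j-1)=j\mu+O(M^3).
\]
If $j<k$ were both bad and prime to $p$, then
\[
\psi_j^k/\psi_k^j-1=\epsilon_j^k/\epsilon_k^j-1
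\]
would have the finite order $j\mu+O(M^3)$ at $P_b$. This is impossible for a
function of degree $O(M^3)$, and the claim follows. At least $2\kappa+1$
values of $j$ are available, so we can fix one that is bad nowhere.

\emph{Definition of $W$.} The space $\Theta=f^{-1}(u^j\cA+\bar u^j\cA)$ is
stable under $\varphi$ and under $\Gal(\cX'/\cL)$. Let $W$ be given by the
polynomials $h$ of degree at most $N$ such that all residues of all elements
of $h\Theta$ vanish. It is defined over $\F_q$. By (\ref{shift}) and Lemma
\ref{res}, it has the required vanishing property, with $m$ depending only on
$p,\kappa,M$.

Let $\Theta_b\subseteq\Theta$ be the subspace fixed by the inertia group at
$P_b$. Expansion at $P_b$ turns its elements into Laurent differentials at
$b$. Taking local traces shows that $W$ is cut out by the equations
\[
\Res_b(h\theta)=0\qquad(b\in\cL,\ \theta\in\Theta_b).
\]
The elements of $f\Theta$ have $O(M^4)$ poles. Furthermore,
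\begin{equation}\label{gap}
\mbox{for $b\neq\infty$, no element of $\Theta_b$ has a pole at $b$ of order
$1,\dots,6$.}
\end{equation}
At a pole of $u$ or $\bar u$, this is the choice of $j$. At a zero of $f$,
such an element $\theta$ would give a non-zero $f\theta$ with a zero of order
at least $N/\kappa-6$, which is too large. At all other points the elements
of $\Theta_b$ are regular, by (\ref{tame}).

\emph{$W$ is $6$-separating.} A linear relation among the conditions imposed
by an effective divisor of degree at most $6$ is a functional
$h\mapsto\sum_b\Res_b(h\tau_b)$ vanishing on $W$. Here almost all $\tau_b$
are zero, $\ord_b\tau_b\ge-6$ for $b\ne\infty$, and
$\ord_\infty\tau_\infty\ge N-6$. We must show that $\tau_b$ is regular for
$b\ne\infty$ and that $\ord_\infty\tau_\infty\ge N$.

There are $\theta_b\in\Theta_b$, almost all zero, such that
$\sum_b\Res_b(h(\theta_b-\tau_b))=0$ for every $h$ of degree at most $N$. By
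Serre duality on $\cL$, there is a differential $\rho$ on $\cL$ such that
$\rho-\theta_b+\tau_b$ is regular at $b$ for $b\ne\infty$, and has order at
least $N$ for $b=\infty$. Hence
\[
\ord_\infty f(\rho-\theta_\infty)\ge N-6-\deg f\ge N/\kappa-\kappa-6 .
\]
The poles of $f\rho$ in the affine line are bounded by those of the
$f\theta_b$ and the $\tau_b$, and its pole at $\infty$ is bounded by that of
$f\theta_\infty$. So $f(\rho-\theta_\infty)$ is a differential on $\cX'$ with
$O(M^4)$ poles and a zero of order at least $M^5/\kappa-O(1)$. It must
vanish. Thus $\rho=\theta_\infty\in\Theta$ and
$\ord_\infty\tau_\infty\ge N$. For $b\neq\infty$, the element $\theta_b-\rho$
of $\Theta_b$ has the same polar part as $\tau_b$. By (\ref{gap}), $\tau_b$
is regular.
\end{proof}

We need a member of $W$ with rational and well distributed points. The
monodromy argument is a standard one, compare Entin \cite{En}.

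\begin{lemma}\label{split}
Fix $N\ge6$ and $k\ge1$, and let $q$ be large in terms of them. Let $W$ be a
$6$-separating series of degree $N$ over $\F_q$, let $J\subset\cL$ have at
most $k$ points, and let $a\mapsto c_a$ be a map $\cL(\F_q)\to[-1,1]^k$ with
mean $\bar c$. Then some $A\in W$ consists of $N$ distinct points of
$\cL(\F_q)\setminus J$ and satisfies
\[
\Big\|\sum_{a\in A}c_a-N\bar c\,\Big\|\le2\sqrt{kN}.
\]
\end{lemma}
\begin{proof}
For distinct $a,b\in\cL(\F_q)$, the residual series $W'=W(-a-b)$ is
$4$-separating, of degree $N-2$ and dimension $e=\dim W-2$. Its non-reduced
members form a hypersurface. Those with a triple point or two double points
have codimension at least $2$. So some member $A_0$ has one double point and
is otherwise reduced.

Consider the geometric monodromy group of the points of the generic member of
$W'$. It is $2$-transitive, since members with two distinct marked points
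form a projective bundle over an irreducible base. Members with one marked
point form a smooth variety, finite and flat over $W'$. Over the completed
local ring at $A_0$, this variety splits into $N-4$ sections and one integral
piece of degree $2$. So the group contains a transposition, and it is the
full symmetric group. Hence the variety of ordered reduced members of $W'$
avoiding $a$ and $b$ is geometrically irreducible. It is defined by equations
whose number and degrees are bounded in terms of $N$. By Lang--Weil, it has
$q^e(1+O_N(q^{-1/2}))$ rational points.

Now choose $A$ uniformly among the members of $W$ with $N$ distinct rational
points. By the above, all pairs $\{a,b\}$ lie in $A$ with the same
probability, up to a factor $1+o(1)$ as $q\to\infty$. So $A$ meets $J$ with
probability $o(1)$, and the expectation of $\|\sum_A(c_a-\bar c)\|^2$ is at
most $kN+o(1)$. Markov's inequality completes the proof.
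\end{proof}

\section{Null points on cosets of small codimension}
\begin{proposition}\label{key}
Let $\cX$ be a tame covering, let $r\ge1$, and let $\cN$ be an admissible set
closed under squaring. There is $q_0=q_0(\cX,r,\cN)$ with the following
property. Let $q\ge q_0$ and $\cL(\F_q)\subseteq S\subseteq\cL(\F_{q^2})$.
Let $B\subseteq T(S)$ be a subtorus of codimension at most $r$, and let
$x\in T(S)$ have order in $\cN$. Then $\Sigma(x,B)$ has a non-empty open
subset of points that are null on $\cX$.
\end{proposition}
\begin{proof}
Suppose that there is a sequence of counterexamples $(q,S,B,x)$ with
$q\to\infty$. We suppress its index and pass freely to subsequences.

\emph{Reduction to boundedly many points.} Let $U\subset\R^S$ be the Lie
algebra of $B$. Choose $J\subset S$ whose image is a basis of $\R^S/U$ with
determinant as large as possible in absolute value. Then $|J|\le r+1$. Each
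$a\in S$ is congruent modulo $U$ to a unique real divisor $c_a$ supported on
$J$. It has degree $1$, and its coefficients lie in $[-1,1]$ by Cramer's
rule. The divisors $a-c_a$ with $a\notin J$ form a basis of $U$.

For each point of $J$ that occurs in some $c_a$ with $a\notin J$, select one
such $a$. Let $O$ consist of $J$ and the selected points. Let
$B'\subseteq T(O)$ be the subtorus with Lie algebra $U\cap\R^O$. Since
$T(J)\to T(S)/B$ is surjective with finite kernel, $x+B$ contains a point
$x'\in T(J)$ whose order divides a power of the order of $x$. This order lies
in $\cN$, and
\[
\Sigma(x',B')+B=\Sigma(x,B).
\]
As $|O|\le2r+2$, we may identify the pairs $J\subseteq O$ along the sequence
with a fixed pair of index sets. Lemma \ref{limit}, applied to $(x',B')$,
gives a fixed point $x^0\in T(O)$ of order $n_0$ prime to $p$, and a fixed
subtorus, with Lie algebra $U_0\supseteq U\cap\R^O$. They have the property
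that
\begin{equation}\label{dense}
\mbox{each non-empty open subset of $U_0$ contains $z$ with
$x^0+z\in\Sigma(x',B')$,}
\end{equation}
once $q$ is large. Take $z^0\in U_0$ whose support $O^*$ contains the
supports of all elements of $U_0$. By the choice of $O$, every $c_a$ with
$a\notin J$ is supported on $O^*$, and $O\setminus O^*\subseteq J$. So all
elements of $U$ vanish on $O\setminus O^*$.

\emph{Choice of the poles.} We may assume that the distribution of $c_a$, for
$a$ uniform in $\cL(\F_q)$, converges weakly on $[-1,1]^J$. The mean of the
limit measure is a convex combination of finitely many points of its support,
with weights $\theta_k>0$. Therefore we can choose distinct points
$b_k\in\cL(\F_q)\setminus O$ such that
\begin{equation}\label{mean}
\sum_k\theta_kc_{b_k}-\bar c\to0,
\end{equation}
where $\bar c$ is the mean of $c_a$ over $\cL(\F_q)$.

Let $\tilde\cX$ be the compositum of the Galois closures of the finitely many
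conjugates of $\cX$ over $\F_p$ and of the radicals of the $n_0$-torsion
points of $T(O\cup\varphi O)$. It is tame and Galois, its degree and genus
are bounded along the sequence, and $\varphi$ extends to it. For a large
integer $M$, put $N=M^5$ and
\[
D_0=\sum_k\lceil N\theta_k\rceil b_k,\qquad
D_1=\lfloor M^4z^0\rfloor-M^3\sum_{a\in O^*}a .
\]
Proposition \ref{pade} applies to $\tilde\cX,D_0,D_1$, with $\kappa$
independent of $M$ and $q$. Fix $M$ large enough for it, and such that
$M^3>2\sqrt{(r+1)N}+2$. We obtain $m$, $W$ and $j$, where $m$ is fixed and
$j$ may be assumed constant.

\emph{Construction of the open set.} Let $q$ be large. Lemma \ref{split} and
(\ref{mean}) give a reduced $A\in W$, supported on $\cL(\F_q)\setminus J$,
such that
\[
\Big\|\sum_{a\in A}c_a-N\sum_k\theta_kc_{b_k}\Big\|\le2\sqrt{(r+1)N}+1 .
\]
By (\ref{dense}), there is $z\in U_0$ with $\|z-jM^4z^0\|<1$ and
$x^0+z/p^m\in\Sigma(x',B')$. Put $\xi=\sum_{a\notin J}(a-c_a)$ and, for small
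$\epsilon>0$,
\[
y=z+\sum_{a\in A}(a-c_a)-N\sum_k\theta_k(b_k-c_{b_k})+\epsilon\xi\ \in\ z+U .
\]
Then $y-(A+jD_1-D_0)$ equals
\[
(z-jD_1)+\Big(N\sum_k\theta_kc_{b_k}-\sum_{a\in A}c_a\Big)
+\Big(D_0-N\sum_k\theta_kb_k\Big)+\epsilon\xi .
\]
The first two terms are supported on $O^*$. The coefficients of the first
exceed $M^3-1$ there, so the sum of the two is positive on $O^*$. The third
term is effective, and the fourth is positive on $S\setminus J$. Hence, for
small $\epsilon$, the whole sum is zero on $O\setminus O^*$ and positive on
the rest of $S$.

It follows that $y'\ge A+jD_1-D_0$ for all $y'$ in a neighbourhood of $y$ in
$z+U$. So $\cC^m\Omega_{\tilde\cX}(y')=0$, and $y'/p^m$ is null on
$\tilde\cX$. By Lemma \ref{null}(ii), the points $x^0+y'/p^m$ are null on
$\cX$. They fill an open subset of $\Sigma(x,B)$, a contradiction.
\end{proof}

\section{Abelian automorphism groups of $p$-rank zero curves}
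Let $S=\{a_0,\dots,a_s\}$, and identify $T(S)$ with $(\R/\Z)^s$ by means of
the basis $a_i-a_0$. For a finite set $\Pi$ of primes other than $p$, put
$V=\bigoplus_{\ell\in\Pi}(\Q_\ell/\Z_\ell)^r$. An $s\times r$ matrix
$\lambda$ over $\Z_\Pi$ defines a homomorphism $v\mapsto\lambda v$ from $V$
to $T(S)$.

\begin{lemma}\label{lattice}
Let $\cY$ be a covering, not necessarily tame, let $\cN$ be admissible, and
let $1\le r\le s$. Assume that every subtorus of $T(S)$ of codimension less
than $r$ has a non-empty open subset of points null on $\cY$. Then there is
$\ell_0$ for which the following hold.
\begin{enumerate}
\item[\rm(i)] The non-null points whose order is in $\cN$ and has no prime
factor $\le\ell_0$ lie in finitely many subtori of codimension at least $r$.
\item[\rm(ii)] There is an integer matrix $\lambda^0$ with the following
property. Let all $\ell\in\Pi$ exceed $\ell_0$, and let
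$\lambda\equiv\lambda^0$ modulo each of them. Then $\lambda$ is injective on
$V$, the entries of its last column and their sum are units, and $\lambda v$
is null on $\cY$ for every $v\neq0$ with order in $\cN$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a subtorus bad if it has no non-empty open subset of null points. By
Lemma \ref{limit}, every infinite sequence of bad subtori has a subsequence
contained in one bad subtorus. So there are only finitely many maximal bad
subtori, and they have codimension at least $r$.

If (i) failed for these subtori, there would be non-null points $x_i$ outside
them, with orders in $\cN$ whose least prime factors tend to infinity. Apply
Lemma \ref{limit} with $B_i=0$. The class of $x_1$ modulo $B$ is killed by
the order of every $x_i$, so all $x_i$ lie in $B$. By Lemma \ref{null}(i), no
$p^jx_i$ is null. Hence $B$ is bad, a contradiction.

For each maximal bad subtorus, and for the subtorus $0$, choose an integer
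$r\times s$ matrix $R$ of rank $r$ that vanishes on it. Choose $\lambda^0$ so
that all the determinants $\det(R\lambda^0)$, the entries of the last column
and their sum are non-zero. Enlarge $\ell_0$ beyond their absolute values.
Then each $R\lambda$ is invertible over $\Z_\Pi$. So for $v\ne0$ the point
$\lambda v$ lies in none of these subtori, and (ii) follows from (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)}]
Fix a tame morphism $\cY\to\cL$ and put $r=n+1$. Take $q\ge r$ with
$q\ge q_0(\cY,r,\{1\})$, and let $S=\cL(\F_q)$. Let $\cN$ consist of the
products of at most $n$ primes $\ell\neq p$ with $o(\ell)\ge\ell^\delta$. It
is admissible, as $o(m)\ge m^{\delta/n}$ for $m\in\cN$. By Proposition
\ref{key}, Lemma \ref{lattice} applies. Enlarge $\ell_0$ beyond $3$, $p$ and
the degree of $\cY$.

Let $e=|G|$, let $\Pi$ be its set of prime factors, and let $\Delta$ be the
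image under $\lambda^0$ of the $e$-torsion of $V$. Then $\cX=\cY_\Delta$ is
Galois over $\cY$ with group $(\Z/e)^{n+1}$, and $\gamma(\cX)=\gamma(\cY)$ by
Lemma \ref{null}(iii). The last column of $\lambda^0$ defines a cyclic
subcovering $\cY'\to\cY$ of degree $e$, totally ramified over $S$. It has
genus at least $2$, since $e\ge5$ and $|S|\ge3$. Tame inertia groups are
cyclic, so $\cX\to\cY'$ is unramified. Its group $(\Z/e)^n$ contains $G$.
\end{proof}

\section{Nilpotent automorphism groups of $p$-rank zero curves}
Fix a tame covering $\cY$, an integer $r\geq 1$, a finite non-empty set
$\Pi$, and an admissible set $\cN$ that is closed under squaring and contains
all $\Pi$-numbers. Let $q\ge\max\{r,q_0(\cY,r,\cN)\}$. List the points of
$\bigcup_k\cL(\F_{q^{2^k}})$ as $a_0,a_1,\dots$, in order of their degree
over $\F_q$, and put $S_s=\{a_0,\dots,a_s\}$. Thus $S_q=\cL(\F_q)$. For each
tame covering, Proposition \ref{key} applies to $S_s$ when $s$ is large. For
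$\cY$ it applies whenever $s\ge q$.

A matrix over $\Z_\Pi$ is \emph{generic} if, for each $\ell\in\Pi$, the
$\ell$-adic components of its entries are algebraically independent over
$\Q$. Generic matrices are dense. If $\lambda$ has infinitely many rows and
they tend to $0$, then each $\lambda v$ is still a point of some $T(S_s)$.

\begin{proposition}\label{extend}
Every generic $q\times r$ matrix $\lambda^{(q)}$ extends to a generic matrix
$\lambda$ with infinitely many rows, where the new rows tend to $0$ and are
divisible by each $\ell\in\Pi$, such that
\begin{enumerate}
\item[\rm(i)] for every tame covering $\cX$, the point $\lambda v$ is null on
$\cX$ for all but finitely many $v\in V$;
\item[\rm(ii)] $\lambda v$ is null on $\cY$ if and only if $\lambda^{(q)}v$ is.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\lambda^{(s)}$ be generic with $s\ge q$ rows, and suppose that
Proposition \ref{key} applies to $\cX$ and $S_{s+1}$. We claim that there is
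a finite set $V(\cX,s)\subset V$ such that
$(\lambda^{(s)}v,\tau)\in T(S_{s+1})$ is null on $\cX$ whenever
$v\notin V(\cX,s)$ and the order of $\tau\in\R/\Z$ is a $\Pi$-number.

Otherwise there are non-null points $x_i=(\lambda^{(s)}v_i,\tau_i)$ with
distinct $v_i$. Apply Lemma \ref{limit} with $B_i=0$. If $B$ had codimension
at most $r$, then Proposition \ref{key} would make some $p^jx_i$ null,
contrary to Lemma \ref{null}(i). So $r+1$ independent characters are constant
on the $x_i$. Eliminating the last coordinate gives an integer $r\times s$
matrix $R$ of rank $r$ for which $R\lambda^{(s)}v_i$ is constant. By
genericity, no $\ell$-adic component of $\det(R\lambda^{(s)})$ is zero. So
$R\lambda^{(s)}$ has finite kernel on $V$. This contradiction proves the
claim.

There are countably many tame coverings, say $\cX_1=\cY,\cX_2,\dots$. Given
$\lambda^{(s)}$, choose the next row so that $\lambda^{(s+1)}$ is generic,
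and so close to $0$ that it kills the following finitely many elements of
$V$: those of prime order, those of order at most $s$, and those in the sets
$V(\cX_k,s)$ with $k\le s$ that the claim provides. For these $k$, the set of
$v$ whose image is not null on $\cX_k$ is finite, and is the same for
$\lambda^{(s)}$ and $\lambda^{(s+1)}$. Hence it is independent of $s$ for
large $s$, and for all $s\ge q$ if $k=1$. For each $v$ we have
$\lambda v=\lambda^{(s)}v$ when $s$ is large, so (i) and (ii) follow.
\end{proof}

Assume now that $\lambda^{(q)}$ is injective on $V$ and that the sum of its
last column is a unit. The same then holds for $\lambda$. The radicals of the
points $\lambda v$ generate an extension $E=E_1\cdots E_r$ of $\K(t)$ with
group $\Z_\Pi^r$, where $E_i$ belongs to the $i$-th column. It is unramified
outside the points $a_k$. At every $a_k$, the inertia group of $E_r$ is open
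in $\Z_\Pi$. By Proposition \ref{extend}(i) and Lemma \ref{null}(iii),
\begin{equation}\label{bdd}
\mbox{the $p$-rank is bounded in $FE/F$ for every finite tame $F/\K(t)$.}
\end{equation}

\begin{proposition}\label{central}
Let $r=n+1$, and assume that no prime in $\Pi$ divides the degree of $\cY$.
Let $\gamma_0$ be the largest $p$-rank of a finite subextension of
$\K(\cY)E/\K(\cY)$. Then every $\Pi$-group $G$ having a central series with
$n$ cyclic factors acts freely over $\cY$ on a tame covering of $\cY$ of
genus at least $2$ and $p$-rank at most $\gamma_0$.
\end{proposition}
\begin{proof}
Take surjections $G=G_n\to\dots\to G_0=1$ with cyclic central kernels. Write
$E_{>i}=E_{i+1}\cdots E_r$, and let $\Gamma_F$ denote the absolute Galois
group of $F$. For $i=0,\dots,n$ we construct finite tame extensions
$L\supseteq F\supseteq\K(\cY)$ such that
\begin{enumerate}
\item[\rm(1)] $L/F$ is Galois with group $G_i$, and is ramified only over the
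points $a_k$;
\item[\rm(2)] $L$ and $E_{>i}$ are linearly disjoint over $\K(t)$;
\item[\rm(3)] the finite subextensions of $LE_{>i}/L$ have $p$-rank at most
$\gamma_0$.
\end{enumerate}
For $i=0$, take $L=F=\K(\cY)$. Suppose that $L/F$ has been found for some
$i<n$. Identify the kernel of $G_{i+1}\to G_i$ with the group $\mu_e$ of
$e$-th roots of unity. Lift $\Gamma_F\to G_i$ to a homomorphism
$\rho:\Gamma_F\to G_{i+1}$ that is ramified only over the $a_k$. Its
restriction to $\Gamma_L$ is a character $\vartheta$ with values in $\mu_e$.
Let $\cX$ be the tame covering that $\vartheta$ defines over $L$.

By Proposition \ref{extend}(i), there is a $\Pi$-number $d$, divisible by
$e$, such that $\lambda v$ is null on $\cX$ whenever $dv\ne0$. Let $\chi$ be
a character of $E_{i+1}/\K(t)$ of order $ed$, and let $F'/F$ be the extension
defined by $\chi^e$. It has degree $d$, by (2). On $\Gamma_{F'}$ the
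character $\chi$ has values in $\mu_e$, so $\rho\chi$ is a homomorphism
$\Gamma_{F'}\to G_{i+1}$. Let $L'$ be the fixed field of its kernel.

That kernel is also the kernel of the character $\vartheta\chi$ of
$\Gamma_L$. Since $(\vartheta\chi)^e=\chi^e$ has order $d$ and $e\mid d$, the
extension $L'/L$ is cyclic of degree $ed$. So $[L':F']=|G_{i+1}|$, which
gives (1) for $L'/F'$. The subextensions of $L'/L$ of prime degree are
defined by powers of $\chi^e$, so they lie in $LE_{i+1}$. This gives (2).

For (3), let $L''/L$ be a finite subextension of $L'E_{>i+1}/L$. Its
characters have the form $(\vartheta\chi)^a\chi'$, with $\chi'$ a character
of $E_{>i+1}$. If $e\mid a$, this is a character of $LE_{>i}/L$. If
$e\nmid a$, its restriction to $\Gamma_{\K(\cX)}$ is that of $\chi^a\chi'$,
and $(\chi^a\chi')^d\ne1$ on $\Gamma_{\K(t)}$. By the choice of $d$ and Lemma
\ref{null}(iii), a power of $\cC$ kills the corresponding eigenspace of
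holomorphic differentials of $L''$. Hence $L''$ has the same $p$-rank as
$L''\cap LE_{>i}$, and this is at most $\gamma_0$. The induction is complete.

For $i=n$, compose $L$ and $F$ with a large finite subextension $E'$ of
$E_r$. By (2), $LE'/FE'$ has group $G$, and by Abhyankar's lemma it is
unramified. The genus of $LE'$ is at least $2$ by the Hurwitz formula, and
its $p$-rank is at most $\gamma_0$ by (3).
\end{proof}

\begin{proof}[Proof of Theorems \ref{bounded} and \ref{tower}]
Let $\cY=\cL$, and let $\cN$ be the set of $\Pi$-numbers. It is admissible,
as $o(m)/m$ is bounded away from $0$ on it. Choose a generic $\lambda^{(q)}$
that is congruent, modulo each $\ell\in\Pi$, to the identity matrix followed
by zero rows. Then (\ref{bdd}) is Theorem \ref{tower}, and Proposition
\ref{central} gives Theorem \ref{bounded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
Let $\cN$ consist of the integers prime to $2p$ with at most $n$ distinct
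prime factors $\ell$, each satisfying $o(\ell)\ge\ell^\delta$ and
$\ell^n\nmid p^{\ell-1}-1$. For such a prime,
\[
o(\ell^k)\ge\ell^{\,\delta+\max\{0,\,k-n+1\}}\ge\ell^{\,k\delta/n}.
\]
So $o(m)\ge m^{\delta/n^2}$ on $\cN$, and $\cN$ is admissible. It is closed
under squaring.

Fix a tame morphism $\cY\to\cL$, put $r=n+1$, and take
$q\ge\max\{r,q_0(\cY,r,\cN)\}$. Lemma \ref{lattice}, with $S=\cL(\F_q)$,
provides $\lambda^0$ and $\ell_0$. Enlarge $\ell_0$ beyond $p$ and the degree
of $\cY$. None of these choices depends on $G$.

Now let $\Pi=\{\ell_1,\dots,\ell_n\}$, and choose a generic $\lambda^{(q)}$
congruent to $\lambda^0$ modulo each $\ell_i$. By Lemma \ref{lattice}(ii) and
Proposition \ref{extend}(ii), $\lambda v$ is null on $\cY$ for all $v\neq0$.
So $\gamma_0=\gamma(\cY)$ in Proposition \ref{central}. Since the $p$-rank
cannot decrease in a covering, the theorem follows.
\end{proof}

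\section{Some examples}\label{examples}
For cyclic coverings, tameness of the base is not needed.

\begin{proposition}\label{wild}
Let $H$ be any finite group of automorphisms of a curve $\cY$, and let
$\delta>0$. For every large prime $\ell$ with $o(\ell)\ge\ell^\delta$, the
group $H\times\Z/\ell$ acts faithfully on a curve of $p$-rank $\gamma(\cY)$.
\end{proposition}
\begin{proof}
Choose a separable $H$-invariant morphism $\cY\to\cL$. For a polynomial $h$,
the residue conditions of Lemma \ref{res} on the space
$h\,\Omega_\cY(-\infty)$ are finitely many linear equations, since only
points over $\infty$ contribute. So $\cC^m\Omega_\cY(\dv h-\infty)=0$ for
some non-constant $h$ and some $m$. Let $S$ be the support of $\dv h$. The
degree zero divisors $y$ that exceed $\dv h-\infty$ at every point of $S$
form a non-empty open set, and each $y/p^m$ is null. Apply Lemma
\ref{lattice} with $r=1$, and then Lemma \ref{null}(iii). The resulting
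radical is an $\ell$-th root of an $H$-invariant function, so $H$ lifts and
commutes with $\Z/\ell$.
\end{proof}

For $p=2$, it follows that each of the groups $\mathrm{PSL}(2,n)$,
$\mathrm{PSU}(3,n)$, $\mathrm{SU}(3,n)$ and $\mathrm{Sz}(n)$ occurring in
\cite{GK} acts on curves of $2$-rank zero of arbitrarily large genus. If
$\gamma(\cY)=0$ and $p$ divides $|H|$, then $\Z/\ell$ cannot be replaced by
$(\Z/\ell)^2$. Indeed, this group would fix the unique fixed point of an
element of order $p$, and so would be cyclic. Thus Proposition \ref{key} is
false for wild coverings.

\begin{proposition}
Let $m\ne p$ be a prime. For infinitely many primes $\ell$, the non-abelian
group of order $\ell m$ acts faithfully on a curve of $p$-rank zero. Hence
the least index of an abelian subgroup is unbounded among groups of order
prime to $p$ acting on such curves.
\end{proposition}
\begin{proof}
Let $S=\{a_0,\dots,a_{m-1}\}$, where $a_i=\epsilon^i$ and $\epsilon\in\K$ is
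a primitive $m$-th root of unity. If $\deg\lfloor y\rfloor=-1$, then
$\Omega_\cL(y)=0$. So $T(S)$ has a non-empty open set of null points.

There are infinitely many primes $\ell\equiv1\pmod m$ with
$o(\ell)\ge\ell^{1/3}$. Let $w$ have order $m$ modulo such an $\ell$, and let
$x\in T(S)$ have coefficient $w^i/\ell$ at $a_i$. A non-trivial character of
$T(S)$ is given by integers $c_0,\dots,c_{m-1}$ that are not all equal. It
vanishes at a non-zero multiple of $x$ only if $\ell$ divides the non-zero
resultant of $\sum c_iZ^i$ and $1+Z+\dots+Z^{m-1}$. By Lemma
\ref{lattice}(i), all non-zero multiples of $x$ are therefore null when
$\ell$ is large. So $\cL_{\langle x\rangle}$ has $p$-rank zero. The
substitution $t\mapsto\epsilon t$ multiplies $x$ by $w^{\pm1}$. Hence this
curve is Galois over $\K(t^m)$, with a non-abelian group of order $\ell m$.
Its abelian subgroups have index at least $m$.
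\end{proof}

\end{document}
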